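\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fd}{\mathfrak d}
\newcommand{\M}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\sub}{\subseteq}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\title[Overgroups of subsystem subgroups]{Overgroups of subsystem subgroups in Chevalley groups: all subsystems}
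\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all pairs consisting of an irreducible root system $\Phi$ and a subsystem $\Delta$ for which the overgroups of $E(\Delta,R)$ in the Chevalley group $G(\Phi,R)$ are divided into sandwiches indexed by Lie subalgebras. Here $R$ is any commutative ring in which $6$ is invertible ($210$ if some component of $\Delta$ consists of short roots). The only obstruction is a certain kind of component of type $A_1$, which gives rise to free products. If no root is orthogonal to $\Delta$, then the obstruction disappears after all symplectic transvections of the $A_1$ components are added to $E(\Delta,R)$. In particular, we describe the overgroups of $\SL(2,R)$ in $\SL(3,R)$.
\end{abstract}

\maketitle

\section{Introduction}

Problem 7 of the survey \cite{VSt} asks for a description of the subgroups of a Chevalley group $G(\Phi,R)$ that contain the elementary subsystem subgroup $E(\Delta,R)$. For classical groups and large enough diagonal blocks the answer is known; see \cite{BV,Shch} and the references there. Vavilov and Shchegolev \cite{VSh} listed the 72 subsystems of the exceptional systems to which no root is orthogonal, and conjectured a sandwich classification of overgroups.

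The most general published result is due to Gvozdevsky \cite{Gnon} and extends his papers \cite{GLevi,G2A1}. It places every overgroup between an elementary subgroup and the stabiliser of a Lie subalgebra; this is called a \emph{pseudostandard description}. It has three hypotheses: $\Phi$ is simply laced, no root is orthogonal to $\Delta$, and the problem does not contain the one for $A_1\le A_2$. Concerning the last hypothesis, it is suggested in \cite[\S3.1]{Gnon} that the overgroups of $\SL(2,R)$ in $\SL(3,R)$ probably cannot be described. In \cite{Gin} Gvozdevsky enlarged $E(\Delta,R)$ to a group $\hat E(\Delta,R)$. He proved that the bottom of a sandwich given by a net of ideals then becomes normal in its top.

In the present paper we drop all three hypotheses, at the cost of inverting a few small primes. Theorems \ref{positive} and \ref{negative} give a necessary and sufficient condition on an arbitrary pair $(\Phi,\Delta)$ for the pseudostandard description of the overgroups of $E(\Delta,R)$. Theorem \ref{extended} shows that for the overgroups of $\hat E(\Delta,R)$ this description holds whenever no root is orthogonal to $\Delta$. It covers all 72 pairs of \cite{VSh}, the classical groups with blocks of size two, and $\SL(2,R)\le\SL(3,R)$. Theorem \ref{normal} gives normality for a large class of levels that need not be nets.

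Several ideas come from earlier work. Lemma \ref{A2} is a form of the $A_2$-proof of \cite{VG}. Lemma \ref{2A1}(1) is the $2A_1$-proof of \cite{G2A1}, and the comparison of two levels follows \cite{Gnon}. Short roots are treated by means of identities with constants \cite{Gor,NS}, which Stepanov \cite{St2} applied to subring subgroups. Localisation is used as in \cite{Tad,Gin}. The counterexamples use leading terms in the spirit of Cohn \cite{Cohn}; free products served a similar purpose in \cite{St1}.

Notation is fixed in \S\ref{notation}, and the theorems are stated in \S\ref{statements}. Sections \ref{levels}--\ref{G2} contain the common part of the arguments, and the last four sections complete the proofs.

\section{Basic notation}\label{notation}

\subsection{Root systems, rings and groups}
Let $\Phi$ be a reduced irreducible root system and $\Delta$ a nonempty proper closed subsystem. In a simply laced system all roots count as long. A tilde marks subsystems of short roots, and $\Delta^\perp$ is the set of roots orthogonal to $\Delta$. Put $N=6$ if every irreducible component of $\Delta$ contains a long root, and $N=210$ otherwise. \emph{All rings are commutative algebras over $\Lambda=\Z[1/N]$.}

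Let $G=G(\Phi,-)$ be the simply connected Chevalley group, and let $L$ be its Lie algebra over $R$. The symbols $x_\gamma(\xi)$, $h_\gamma(\eps)$, $e_\gamma$, $h_\gamma$ and $\ph_\gamma\colon\SL_2\to G$ have their usual meaning. We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\,x^{-1}$. The group $E(\Delta,R)$ is generated by the $x_\beta(R)$, and the algebra $L(\Delta)$ by the $e_\beta$, where $\beta\in\Delta$. Following \cite{Gin}, let $\hat E(\Delta,R)$ be generated by the elements
\[
t_\beta^{\zeta,\eta}(\xi)=\ph_\beta\begin{pmatrix}1-\xi\zeta\eta&\xi\zeta^2\\-\xi\eta^2&1+\xi\zeta\eta\end{pmatrix},
\qquad \beta\in\Delta,\quad \xi,\zeta,\eta\in R .
\]
It contains $E(\Delta,R)$. If $\beta$ lies in a component of rank at least 2, then these elements belong to $E(\Delta,R)$ \cite[Lemma 14]{Gin}.

Let $f$ be the invariant symmetric form on $L$ with $f(e_\alpha,e_{-\alpha})=1$ for long $\alpha$. For a long root element $l={}^g(\xi e_\alpha)$ and $\exp l={}^gx_\alpha(\xi)$ we have
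\begin{equation}\label{root}
[l,[l,v]]=-2f(l,v)l,\qquad {}^{\exp l}v=v+[l,v]-f(l,v)l .
\end{equation}

\subsection{Weights and gradings}
A \emph{weight} is zero or the orthogonal projection of a root to $\R\Delta$. Thus $L=\bigoplus L_\mu$, and we write $v=\sum v_\mu$ accordingly. For $\beta\in\Delta$ we have $|\pair\mu\beta|\le2$, unless $\beta$ is a short root of $G_2$. If $\beta$ is long, then $L_\beta=Re_\beta$, and $\pair\mu\beta=2$ only for $\mu=\beta$.

A linear function $\lambda$ on $\R\Delta$ defines a grading with components $L_{[i]}$ and $v_{[i]}$. It also defines a parabolic subgroup $P_\lambda$ with Lie algebra $L_{[\ge0]}$ and unipotent radical $U_\lambda$.

\subsection{Exponentials and polynomials}
On a nilpotent subalgebra of class at most 3 spanned by root vectors, the map $\exp$ is defined over $\Lambda$. This applies to $L_\mu\oplus L_{2\mu}\oplus L_{3\mu}$ for $\mu\ne0$. We also write $\exp({}^gz)$ for ${}^g\exp z$. Order the weights with $\lambda(\mu)>0$ by the increasing values of a small generic perturbation of $\lambda$. Every $u\in U_\lambda(R)$ is uniquely an ordered product $\prod\exp v_\mu$. We call the $v_\mu\in L_\mu$ the \emph{coordinates} of $u$. In class 2 we have
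\begin{equation}\label{sym}
\exp(z)\exp(2z')\exp(z)=\exp(2z+2z').
\end{equation}

Our formulas are specialisations of formulas over the coordinate ring of a product of copies of $G_\Lambda$ and an affine space. So identities, and membership in subgroups such as $P_\lambda$, may be checked on complex points. We use this without further comment.

We refer to the next lemma as \emph{interpolation}, most often with $c=1$.

\begin{lem}\label{interp}
Let $M$ be an $R$-module. Let $p\in M[t]$ and $c\in R[t]$ have degrees at most $d$ and $d'$, where $c(0)=1$ and $(d+d')!\in R^*$. If $c(t)^kp(t)=0$ for $t=0,1,\dots,d+d'$, then $p=0$.
\end{lem}
\begin{proof}
We may assume that $R$ is local. Then $c$ is invertible at $d+1$ of these points, and their Vandermonde determinant is invertible.
\end{proof}

\subsection{Overalgebras}
An \emph{overalgebra} is a Lie $R$-subalgebra $\fl$ with $L(\Delta)\le\fl\le L$. Differences of distinct eigenvalues of $\ad h_\beta$, $\beta\in\Delta$, are invertible, so $\fl=\bigoplus\fl_\mu$. Put
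\[
E(\fl)=\langle\exp\fl_\mu\colon\mu\ne0\rangle,\quad
\hat E(\fl)=\langle E(\fl),\hat E(\Delta,R)\rangle,\quad
S(\fl)=\{g\in G(R)\colon{}^g\fl=\fl\}.
\]
A generator of $\hat E(\fl)$ acts on $L$ as $\sum(\ad v)^k/k!$ with $v\in\fl$ and $k\le4$. Hence $\hat E(\fl)\le S(\fl)$. Conversely, applying $\exp v$ to a suitable $h_\beta$ gives
\begin{equation}\label{back}
v\in L_\mu,\quad \mu\ne0,\quad\exp v\in S(\fl)\quad\Longrightarrow\quad v\in\fl .
\end{equation}
If $\beta\in\Delta$ is not a short root of $G_2$, then the $\mathfrak{sl}_2$ relations give
\begin{equation}\label{sl2}
\fl_\mu=(\ad e_\beta)^k\,\fl_{\mu-k\beta}\qquad\text{for }1\le k\le\pair\mu\beta .
\end{equation}
For a flat $R$-algebra $B$ we write $\fl_B=\fl\otimes_RB$.

\section{Statements of the main results}\label{statements}

An \emph{overgroup} is a subgroup $H$ with $E(\Delta,R)\le H\le G(R)$. It is \emph{pseudostandard} if
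\[
E(\fl)\le H\le S(\fl)
\]
for some overalgebra $\fl$. The modules $\fl_\mu$, $\mu\ne0$, are then determined by $H$. If $\Delta^\perp=\varnothing$, then exactly one such $\fl$ is perfect (Lemma \ref{upper}).

A root $\alpha\in\Delta$ is \emph{isolated} if $\{\pm\alpha\}$ is a component of $\Delta$. We call an isolated root $\alpha$ \emph{loose} if there is a root $\gamma\in\Phi\setminus\{\pm\alpha\}$ such that
\[
|\gamma|\ge|\alpha|,\qquad \gamma\not\perp\alpha,\qquad\gamma\perp\Delta\setminus\{\pm\alpha\}.
\]
Recall that $N\in\{6,210\}$ is invertible in $R$.

\begin{thm}\label{positive}
If $\Delta$ has no loose roots, then every overgroup of $E(\Delta,R)$ is pseudostandard.
\end{thm}

\begin{thm}\label{negative}
If $\Delta$ has a loose root, then for $R=\C[\xi,\eta]$ some overgroup of $E(\Delta,R)$ is not pseudostandard.
\end{thm}

\begin{thm}\label{extended}
Let $\Delta^\perp=\varnothing$. For every subgroup $H\le G(R)$ containing $\hat E(\Delta,R)$ there is a unique perfect overalgebra $\fl$ such that $\hat E(\fl)\le H\le S(\fl)$.
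\end{thm}

\begin{thm}\label{normal}
Suppose that $\Delta^\perp=\varnothing$, that $\Delta$ has no loose roots, and that each of its components contains a long root. Then for every perfect overalgebra $\fl$ the group $S(\fl)$ is the normaliser of $\hat E(\fl)$ in $G(R)$.
\end{thm}

\begin{rems}\leavevmode
\begin{enumerate}
\item Theorem \ref{extended} applies to all overgroups of $G(\Delta,R)$. It applies to all overgroups of $E(\Delta,R)$ when $\SL(2,R)=E(2,R)$, for example when $R$ is semilocal or Euclidean.
\item For simply laced $\Phi$ and $\Delta^\perp=\varnothing$, Theorem \ref{positive} is due to Gvozdevsky \cite{Gnon}, under weaker assumptions on $R$. For nets of ideals, normality is due to him as well \cite{Gin}.
\item We do not claim that $N$ is optimal. Normality of $\hat E(\fl)$ in $S(\fl)$ outside Theorem \ref{normal} and \cite{Gin} is not settled here.
\end{enumerate}
\end{rems}

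\section{The two levels of an overgroup}\label{levels}

Let $D$ be generated by the $h_\beta(\eps)$ with $\beta\in\Delta$, $\eps\in\Lambda^*$.

\begin{lem}\label{split}
Let $K\le G(R)$ be normalised by $D$. If $u\in K\cap U_\lambda(R)$ has coordinates $v_\mu$, then all $\exp v_\mu$ lie in $K$. Moreover, $\{v\in L_\mu\colon\exp v\in K\}$ is a $\Lambda$-module for each $\mu\ne0$.
\end{lem}
\begin{proof}
Conjugating by $h_\beta(N)^{\pm1}$ and taking powers, we see that $\exp v\in K$ implies $\exp(\Lambda v)\sub K$ for $v\in L_\mu$.

Let $\mu\ne\nu$ be weights, with $\mu\ne-\nu$ if $N=6$. Choose $\beta\in\Delta$ with $m=\pair{\mu-\nu}\beta\ne0$, taking $\beta$ long if $N=6$. Then $|m|\le3$ if $N=6$, and $|m|\le6$ in any case. Take $d=h_\beta(-1)$ for odd $m$, and $d=h_\beta(2)^{\pm1}$ for even $m$. With a suitable sign,
\[
\nu(d)\in\Z,\qquad\mu(d)-\nu(d)\in\Lambda^* .
\]

The ordering of the weights defines a central series of $U_\lambda(R)$. Let $v_\mu$ be the first nonzero coordinate of $u$. Suppose that $k\in K$ is congruent to $\exp(cv_\mu)\exp v'$ modulo the weights after $\nu$, where $c\in\Lambda^*$, $v'\in L_\nu$ and $\nu>\mu$. Then ${}^dk\cdot k^{-\nu(d)}$ is congruent to $\exp(c'v_\mu)$ with $c'=c(\mu(d)-\nu(d))\in\Lambda^*$. Running through all $\nu>\mu$, we get $\exp v_\mu\in K$. Remove this factor and repeat. Additivity follows by applying the result to $\exp v\exp v'$.
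\end{proof}

Fix an overgroup $H$. A \emph{root curve} is $g(t)={}^hx_\delta(t)$ with $h\in H$, $\delta\in\Delta$; its \emph{tangent} is ${}^he_\delta$. Let $\fh$ be the $R$-span of all tangents, and put
\[
\sigma_\mu=\{v\in L_\mu\colon\exp(Rv)\sub H\},\qquad\sigma=\bigoplus_{\mu\ne0}\sigma_\mu .
\]
By Lemma \ref{split}, each $\sigma_\mu$ is an $R$-module.

\begin{lem}\label{upper}
The module $\fh$ is a perfect overalgebra, $H\le S(\fh)$, and $\sigma\sub\fh$. The group $H$ is pseudostandard if and only if $\fh_\mu=\sigma_\mu$ for all $\mu\ne0$. If $E(\fl)\le H\le S(\fl)$, then $\fl_\mu=\fh_\mu$ for $\mu\ne0$. If in addition $\fl$ is perfect and $\Delta^\perp=\varnothing$, then $\fl=\fh$.
\end{lem}
\begin{proof}
The module $\fh$ is $H$-invariant. By interpolation it is invariant under $\ad v$ for every tangent $v$. It is a sum of conjugates of the perfect algebra $L(\Delta)$, and it contains $\sigma$ by \eqref{back}. If $E(\fl)\le H\le S(\fl)$, then $\fl_\mu\sub\sigma_\mu\sub\fh_\mu\sub\fl_\mu$. If $\Delta^\perp=\varnothing$, then $L_0$ is abelian, so a perfect overalgebra is generated by its components of nonzero weight.
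\end{proof}

\begin{lem}\label{tangent}\leavevmode
\begin{enumerate}
\item Let $u\in U_\lambda(R[s])$, $u(0)=1$ and $u(R)\sub H$. If a coordinate of $u$ has degree at most $4$ in $s$, then its linear coefficient lies in $\sigma$.
\item Let $z$ lie in a subalgebra of $L_{[>0]}$ of class at most $3$ spanned by root vectors. If $\exp(Rz)\sub H$, then $z\in\sigma$.
\item If $\mu,\nu$ are linearly independent, then $[\sigma_\mu,\sigma_\nu]\sub\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply Lemma \ref{split} to $u(ks)$, where $s\in R$ and $k=0,\dots,4$, and interpolate in $k$ over $\Lambda$. For (2) take $u=\exp(sz)$, and for (3) take $u=[\exp(sv),\exp v']$.
\end{proof}

\section{Extraction of unipotents}\label{extraction}

In this section and the next one we assume that
\begin{equation}\tag{$*$}
\Delta\text{ has no loose roots or }\Delta^\perp=\varnothing;\qquad(\Phi,\Delta)\ne(G_2,A_1+\tilde A_1).
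\end{equation}
For $\Phi=G_2$ this leaves only $\Delta=A_2$. Hence root curves act on $L$ by polynomials of degree at most 2.

Call a nonzero weight \emph{thick} if it is not proportional to an isolated root. For isolated $\alpha$, let $\Psi_\alpha$ be the component of $(\Delta\setminus\{\pm\alpha\})^\perp$ that contains $\alpha$.

\begin{lem}\label{comb}
Let $\alpha$ be isolated.
\begin{enumerate}
\item If $\alpha$ is loose, then $\Psi_\alpha=A_2$. Otherwise $\Psi_\alpha=A_1$, or $\Psi_\alpha=C_m$ with $m\ge2$ and $\alpha$ long. In particular, $L_\alpha=Re_\alpha$, and the nonzero weights proportional to $\alpha$ are $\pm\alpha$ and possibly $\pm\alpha/2$.
\item If $\beta\ne\pm\alpha$ is a short isolated root, then $\Phi=B_n$ and $\alpha$ is long. In particular, $\pair\mu\beta$ is even for every weight $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\alpha$ is loose, then $\Delta^\perp=\varnothing$, so no root of $\Psi_\alpha$ is orthogonal to $\alpha$. Otherwise all roots of $\Psi_\alpha\setminus\{\pm\alpha\}$ that are not orthogonal to $\alpha$ are shorter than $\alpha$. These properties give the listed types.

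(2) Suppose that $\Phi=C_n$ and $\beta=\eps_1-\eps_2$. As $\Delta$ is closed, its other roots do not involve $\eps_1,\eps_2$. The roots $2\eps_1$ and $\eps_1+\eps_2$ then contradict $(*)$. In $B_n$ and $F_4$ the sum of two orthogonal short roots is a root, so $\Delta\setminus\{\pm\beta\}$ consists of long roots. For $F_4$ it is a subsystem of $A_3$ with an isolated root. So we may assume that it lies in $\{\pm\eps_1\pm\eps_2\}$ and that $\beta=\eps_4$. Now $\eps_3+\eps_4$ and $\eps_3$ contradict $(*)$.
\end{proof}

\subsection{Long roots}

\begin{lem}\label{A2}
If $\mu$ is not orthogonal to a subsystem $A_2\le\Delta$ of long roots, then $\fh_\mu=\sigma_\mu$.
\end{lem}
\begin{proof}
We may assume that $\mu\notin A_2$. Then there are $\delta,\delta'\in A_2$ at the angle $\pi/3$ with $\pair\mu\delta=\pair\mu{{\delta'}}=1$. Put $\beta=\delta'-\delta$, and for $g\in H$ put
\[
w=f({}^ge_{-\delta},e_\delta)\,{}^ge_\beta-f({}^ge_\beta,e_\delta)\,{}^ge_{-\delta}.
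\]
The angle between $\beta$ and $-\delta$ is $\pi/3$. So $\exp w\in H$, and at complex points $w$ is a long root element. Since $f(w,e_\delta)=0$, the element ${}^{\exp w}e_\delta=e_\delta+[w,e_\delta]$ lies in $L_{[\ge1]}$ for $\lambda=\delta^\vee$. By Lemma \ref{tangent}(2), $[w,e_\delta]\in\sigma$.

Take for $g$ a root curve with tangent $v$. Then $w$ has degree at most 4 in $t$, and its linear coefficient is $[v,e_\beta]$ modulo $Re_\beta+Re_{-\delta}$. Hence $[[v_{\mu-\delta'},e_\beta],e_\delta]\in\sigma_\mu$. Since $\pair{\mu-\delta}\beta=1$, these elements span $\fh_\mu$ by \eqref{sl2}.
\end{proof}

\begin{lem}\label{linear}
Let $\alpha\in\Delta$ be long, let $\pair\nu\alpha=-1$, and let $\theta\colon L_\nu\to L$ be linear. Suppose that for some $k$ we have $f(l,e_\alpha)^k\theta(l_\nu)\in\sigma$ whenever $l={}^ge_{-\alpha}$, $g\in H$. Then $\theta(\fh_\nu)\sub\sigma$.
\end{lem}
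\begin{proof}
Take for $g$ a root curve with tangent $v$. Lemma \ref{interp} with $d=d'=2$ gives $\theta([v_{\nu+\alpha},e_{-\alpha}])\in\sigma$. Now use \eqref{sl2}.
\end{proof}

Given orthogonal roots $\alpha,\beta\in\Delta$, the \emph{type} of a weight $\mu$ is $(\pair\mu\alpha,\pair\mu\beta)$.

\begin{lem}\label{2A1}
Let $\alpha,\beta\in\Delta$ be orthogonal long roots, and let $\mu$ have type $(1,1)$. Then
\begin{enumerate}
\item $\fh_\mu=\sigma_\mu$;
\item $[\fh_\nu,\fh_\mu]\sub\sigma$ for every $\nu$ of type $(-1,0)$.
\end{enumerate}
\end{lem}
\begin{proof}
The grading by $\lambda=\alpha^\vee+\beta^\vee$ has degrees between $-2$ and $2$. For $g\in H$ and $y\in\sigma\cap L_{[2]}$ put
\[
l={}^ge_{-\alpha},\qquad a=f(l,e_\alpha),\qquad w=ay-f(l,y)e_\alpha .
\]
Then $f(l,w)=0$, so for all $s\in R$
\[
p(s)={}^{\exp l}\exp(sw)=\exp\big(s(w+[l,w])\big)\in H\cap P_\lambda(R).
\]

(1) Take $y=e_\beta$. The element ${}^{p(s)}e_\alpha$ lies in $L_{[2]}$, hence in $\sigma$ by Lemma \ref{tangent}(2). It is quadratic in $s$, so $[[l,w],e_\alpha]\in\sigma$. As $\mu-2\alpha$ is not a weight, the $\mu$-component of this element is $a[[l_{\mu-\alpha-\beta},e_\beta],e_\alpha]$. Apply Lemma \ref{linear} and \eqref{sl2}.

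(2) Take $y\in\fh_\mu=\sigma_\mu$. By (1) for $-\alpha,-\beta$, we have $\exp l_{[-2]}\in H$. At complex points $l_{[-2]}=\lim_{\eps\to0}\eps^2\,{}^{\lambda(\eps)}l$ is a long root element, possibly zero, and $f(l_{[-2]},w)=0$. Therefore
\[
p_0(s)={}^{\exp l_{[-2]}}\exp(sw)=\exp\big(s(w+[l_{[-2]},w])\big)\in H.
\]
The elements $p(s)$ and $p_0(s)$ have the same Levi component, so $p_0(-s)p(s)\in U_\lambda(R)$. The degree one coordinates of this product add up to
\[
sb-\tfrac12s^2[c,b]+\tfrac16s^3[c,[c,b]],\qquad\text{where } b=[l_{[-1]},w],\quad c=[l_{[-2]},w].
\]
There are no further terms: $c$ is the degree zero term of a conjugate of $w$ lying in $L_{[\ge0]}$, so $(\ad c)^3=0$. By Lemma \ref{tangent}(1), $b\in\sigma$. The $(\nu+\mu)$-component of $b$ is $a[l_\nu,y]$, because no weight has type $(-2,1)$. Apply Lemma \ref{linear}.
\end{proof}

\subsection{Short roots}

\begin{lem}\label{mixed}
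Let $\Phi=B_n$, and let $\alpha,\beta\in\Delta$ be orthogonal, with $\alpha$ long and $\beta$ short. If $\mu$ has type $(-1,2)$, then $\fh_\mu=\sigma_\mu$.
\end{lem}
\begin{proof}
The grading by $\alpha^\vee+\beta^\vee$ has degrees between $-3$ and $3$. With $l$ and $a$ as above, put $w=ae_\beta-f(l,e_\beta)e_\alpha\in L_{[2]}$ and $l^{(k)}=(\ad w)^kl$. Then $l^{(4)}=0$, and $[l,l^{(1)}]=0$ by \eqref{root}. Repeated application of $\ad w$ gives
\[
[l,l^{(2)}]=0,\qquad [l^{(1)},l^{(2)}]=-[l,l^{(3)}],\qquad[l^{(1)},l^{(3)}]=[l^{(2)},l^{(3)}]=0 .
\]
Thus $[l,l^{(3)}]$ commutes with $w$. It also commutes with $l$, because $f(l,l^{(3)})=0$ by skew-symmetry. So the $l^{(k)}$ generate an algebra of class at most 2.

Apply \eqref{sym} to multiples of ${}^{\exp w}l$ and ${}^{\exp(-w)}l$, whose sum is $2l+l^{(2)}$. Dividing by an element of $\exp(Rl)$, we obtain $\exp(Rl^{(2)})\sub H$. Since $l^{(2)}\in L_{[\ge1]}$, it follows that $l^{(2)}\in\sigma$. Its $\mu$-component is $a^2(\ad e_\beta)^2l_{\mu-2\beta}$. Apply Lemma \ref{linear} and \eqref{sl2}.
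\end{proof}

The next fact is a form of the identities with constants of \cite{Gor,NS}. It does not involve $\Delta$.

\begin{lem}\label{small}
Let $\Phi=F_4$ or $G_2$, and let $k\in G(\C)$ centralise a conjugate $K$ of the long root subsystem subgroup $A_2\le G_2$, or of the subsystem subgroup $B_4\le F_4$. Then $f(l,{}^kl)=0$ for every complex long root element $l$.
\end{lem}
\begin{proof}
The tensors $l\otimes l$ span the irreducible module whose highest weight is twice the highest root. The form $f(\cdot,{}^k\cdot)$ is a $K$-invariant functional on it. But an irreducible module has a nonzero $K$-invariant functional only if its highest weight is a multiple of the highest short root \cite{Kr}.
\end{proof}

We identify a symplectic Lie algebra with the symmetric square of its natural module. Let $\omega$ be the symplectic form and $b_{\pm i}$ a symplectic basis. The product $xy$ acts by $u\mapsto\omega(x,u)y+\omega(y,u)x$.

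\begin{lem}\label{shortA2}
If $\mu$ is not orthogonal to a subsystem $\tilde A_2\le\Delta$, then $\fh_\mu=\sigma_\mu$.
\end{lem}
\begin{proof}
Here $\Phi=C_n$ or $F_4$. Identify $L(\tilde A_2)$ with $\mathfrak{sl}_3$. Let $e_{ij}$ be the matrix units and $X=\langle b_1,b_2,b_3\rangle$ the natural module. Let $\iota_0\in E(\tilde A_2,R)$ be the involution that swaps $b_1,b_2$ and negates $b_3$. For $g\in H$ put $\iota={}^g\iota_0$. The form $F(x,x')=f({}^\iota x,x')$ is symmetric. Put
\[
w=e_{12},\qquad y=F(w,w)e_{13}-F(e_{13},w)w,\qquad z={}^\iota y .
\]
Then $\exp(Rz)\sub H$ and $f(z,w)=0$. We claim that
\begin{equation}\label{claim}
(\ad w)^kz\in\sigma,\qquad\text{where $k=1$ for $C_n$ and $k=2$ for $F_4$.}
\end{equation}

\emph{The case $C_n$.} We may take $e_{1j}=b_1b_{-j}$. The form $\omega(\iota\,\cdot,\cdot)$ is alternating. Hence $F(b_1x,b_1x')$ is a constant multiple of $\omega(\iota b_1,x)\,\omega(\iota b_1,x')$. It follows that $y=b_1x$ with $\omega(\iota b_1,x)=0$, so $z=(\iota b_1)(\iota x)$ annihilates $b_1$. Thus ${}^{\exp z}w=w+[z,w]$ lies in the Heisenberg algebra $b_1b_1^\perp$. The roots of this algebra are positive on $\diag(2,-1,-1)$, and Lemma \ref{tangent}(2) gives \eqref{claim}.

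\emph{The case $F_4$.} We first work at a complex point with $y\ne0$. The 26-dimensional module contains a copy $j(\mathfrak{sl}_3)$ of the adjoint module of $\SL_3$. Each nonzero $x\in\mathfrak a=\langle e_{12},e_{13}\rangle$ is $\SL_3$-conjugate to $e_{12}$. So the stabiliser $P_x$ of the line $\C j(x)$ is conjugate to $P_{\beta^\vee}$ with $\beta$ short. The centre $Z_x$ of the nilradical of its Lie algebra is a nondegenerate 7-dimensional quadratic space. The isotropic vectors of $Z_x$ are long root elements, and $x\in Z_x$ is not isotropic.

Let $F'(x,x')$ be the invariant scalar product of $\iota j(x)$ and $j(x')$. The following conditions are equivalent, as one sees using a common maximal torus: ${}^\iota P_x$ is opposite to $P_{x'}$; $F'(x,x')\ne0$; $F$ pairs $Z_x$ with $Z_{x'}$ nondegenerately.

The involution $\iota$ is conjugate to $h_\beta(-1)$, which centralises $B_4$. By Lemma \ref{small}, the restriction of $F$ to $Z_x$ is a multiple of the scalar product of $Z_x$. Hence $F(x,x)=0$ if and only if $F'(x,x)=0$. Two complex binary quadratic forms with the same zeros are proportional. So $F(y,w)=0$ implies $F'(y,w)=0$, that is, ${}^\iota P_y$ is not opposite to $P_w$.

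Choose a maximal torus common to $P_w$ and ${}^\iota P_y$. These groups are defined by coroots $\beta_1^\vee,\beta_2^\vee$ of short roots, with $\pair{\beta_2}{\beta_1}\ge-1$. The components of degrees $\pm2$ for $\beta_2^\vee$ generate $\mathfrak{so}_9$. They are identified with each other by a map that shifts roots by $2\beta_2$. Let $w'$ be the image under this map of the component of $w$ of degree $-2$. In $\mathfrak{so}_9$, the element $(\ad z)^2w$ is proportional to $(z,z)w'-2(z,w')z$, and $(z,w')$ is proportional to $f(z,w)=0$. The $\beta_1^\vee$-degree of $w'$ is $2+2\pair{\beta_2}{\beta_1}\ge0$. Also $[z,w]$ lies in the Lie algebra of $P_w$, because $w$ has $\beta_1^\vee$-degree 2. So $w(s)={}^{\exp(sz)}w$ lies in the Lie algebra of $P_w$.

Return to $R$. We have shown that $p=\exp(r\,w(s))\in H\cap P_w(R)$ for all $r,s\in R$. Hence ${}^pw\in Z_w$, and ${}^pw\in\sigma$ by Lemma \ref{tangent}(2). Interpolation in $r$ and then in $s$ gives \eqref{claim}.

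\emph{Conclusion.} Take for $g$ a root curve with tangent $v$. Then $z$ has degree at most 8 in $t$, and $8!\in\Lambda^*$. At $t=0$ we have $y=2e_{13}$, and ${}^{\iota_0}e_{13}=-e_{23}$. So the linear coefficient of $z$ is $2[e_{23},v-{}^{\iota_0}v]$ modulo $\mathfrak{sl}_3$. Thus
\begin{equation}\label{first}
(\ad e_{12})^k\,[e_{23},v-{}^{\iota_0}v]\in\sigma+\mathfrak{sl}_3\qquad\text{for all }v\in\fh .
\end{equation}
The weight spaces not orthogonal to $\tilde A_2$ are the $Re_{ij}$ and those that make up
\[
M=(S^2X\otimes W_1)\oplus(X\otimes W_2)\oplus(X^*\otimes W_3)\oplus(S^2X^*\otimes W_4).
\]
The $W_i$ are free multiplicity modules, and $W_2=W_3=0$ for $F_4$. The four $\mathfrak{sl}_3$-modules here are absolutely irreducible and pairwise nonisomorphic over every residue field of $\Lambda$. So the enveloping algebra maps onto the product of their endomorphism rings, and every submodule of $M$ is given by submodules of the $W_i$. This applies to $\fh\cap M$, and to $\sigma\cap M$ by Lemma \ref{tangent}(3).

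If $v=b_2b_3\otimes c\in\fh$, then \eqref{first} gives $b_1^2\otimes c\in\sigma$. If $v=b_3\otimes c\in\fh$, it gives $b_1\otimes c\in\sigma$. This settles the first two summands. For the other two, change the identification with $\mathfrak{sl}_3$ by $x\mapsto-x^T$.
\end{proof}

\subsection{Thick weights}

\begin{prop}\label{thick}
Let $\fj$ be the ideal of $\fh$ generated by the $\fh_\mu$ with $\mu$ thick. Then $\fj_\mu\sub\sigma_\mu$ for all $\mu\ne0$.
\end{prop}
\begin{proof}
First let $\mu$ be thick. Suppose that it is not orthogonal to a component of rank at least 2. If this component has only short roots, use Lemma \ref{shortA2}. Otherwise it contains a long root $\beta$ with $\pair\mu\beta>0$, and we may assume that $\pair\mu\beta=1$. If $\beta$ lies in some $A_2\le\Delta$, use Lemma \ref{A2}. If not, $\beta$ lies in some $C_2\le\Delta$ with long roots $\pm\alpha,\pm\beta$, and we may assume that $\mu$ has type $(1,1)$ or $(0,1)$. In the first case use Lemma \ref{2A1}(1). In the second, $\fh_\mu=[\fh_{\mu-\delta},e_\delta]$ for $\delta=(\alpha+\beta)/2$, and Lemma \ref{2A1}(2) applies.

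Any other thick weight is nonorthogonal to two components of type $A_1$. By Lemma \ref{comb}(2), it is covered by Lemma \ref{2A1}(1) or Lemma \ref{mixed}.

Next, put
\[
\fd_\mu=\sum_{\nu\notin\R\mu}[\fh_\nu,\fh_{\mu-\nu}]\quad(\mu\ne0),\qquad
\fd_0=\{x\in\fh_0\colon[x,\fh_\kappa]\sub\fd_\kappa\text{ for all }\kappa\ne0\}.
\]
We check that $\bigoplus\fd_\mu$ is an ideal of $\fh$. Let $\mu\ne0$ and $\mu+\kappa\ne0$. The inclusion $[\fd_\mu,\fh_\kappa]\sub\fd_{\mu+\kappa}$ holds by definition if $\kappa\notin\R\mu$, and by the Jacobi identity otherwise. It follows that $[\fd_0,\fh_0]\sub\fd_0$. Finally, $[\fd_\mu,\fh_{-\mu}]$ lies both in $[\fh_\mu,\fh_{-\mu}]$ and in $\sum_{\nu\notin\R\mu}[\fh_\nu,\fh_{-\nu}]$. Since $[[\fh_\nu,\fh_{-\nu}],\fh_\kappa]\sub\fd_\kappa$ for linearly independent $\nu,\kappa$, it lies in $\fd_0$.

For thick $\mu$ there is $\beta\in\Delta\setminus\R\mu$ with $\pair\mu\beta>0$, so $\fd_\mu=\fh_\mu$ by \eqref{sl2}. Hence $\fj\sub\bigoplus\fd_\mu$. By Lemma \ref{comb}(1), it remains to prove that $\fd_{\beta/2}\sub\sigma$ for isolated $\beta$. Lemma \ref{tangent}(3) covers every summand except $[\fh_{-\alpha/2},\fh_{(\alpha+\beta)/2}]$ with $\alpha\ne\pm\beta$ isolated. If such a summand is nonzero, then $\alpha$ and $\beta$ are long by Lemma \ref{comb}(2), and Lemma \ref{2A1}(2) applies.
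\end{proof}

\section{Localisation}\label{localisation}

Let $\M$ be a maximal ideal of $R$ and $A=R_\M$. A \emph{curve} over a ring $B$ is an element $y\in G(B[t])$ with $y(0)=1$. A curve $y$ over $A$ \emph{descends} to a subgroup $K\le G(R)$ if, for some $s\notin\M$, the curve $y(st)$ is the image of a curve $\tilde y$ over $R$ with $\tilde y(R)\sub K$. Such curves form a group. Two curves over $R$ with the same image over $A$ become equal after a substitution $t\mapsto st$ with $s\notin\M$.

\begin{lem}\label{denominators}
Let $\fl$ be an overalgebra.
\begin{enumerate}
\item Let $y$ be a product of curves $\exp(tv)$ with $v\in\fl_\mu\otimes A[t]$, $\mu\ne0$. Let $e$ be a product of elements $\exp u$ with $u\in\fl_\nu\otimes A$ and $\nu$ thick. Then ${}^ey$ descends to $E(\fl)$.
\item Under the assumptions of Theorem \ref{normal}, the curve ${}^et_\beta^{\zeta,\eta}(t\xi)$ descends to $\hat E(\fl)$ for all $e\in E(\fl_A)$, all long $\beta\in\Delta$, and all $\xi,\zeta,\eta\in A$.
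\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $B=A[t,T]$. Let $E_n$ be generated by the $\exp(T^nv)$ with $v\in\fl_\mu\otimes B$, $\mu\ne0$. By Lemma \ref{split} and \eqref{back}, $E_n$ contains every element of $U_\lambda(B)\cap S(\fl_B)$ that is trivial modulo $T^n$. We claim that
\begin{equation}\label{cont}
{}^{\exp u}E_{2n}\le E_n .
\end{equation}
Consider a generator $\exp(T^{2n}v)$ of weight $\mu$. If $\mu$ is not a negative multiple of $\nu$, then both elements lie in one group $U_\lambda$, and the claim follows.

Otherwise $\mu$ is thick. Write $v=[e_\beta,v']$, where $\beta\in\Delta\setminus\R\mu$ and $v'\in\fl_{\mu-\beta}\otimes B$. The commutator $[x_\beta(T^n),\exp(T^nv')]$ is a product of generators of $E_{2n}$. One of them is $\exp(T^{2n}v)$, one may have weight $2\mu$, and the rest have weights outside $\R\mu$. Treating $2\mu$ first, we write $\exp(T^{2n}v)$ as a product of generators of $E_n$ with weights outside $\R\mu$. The previous argument applies to these, which proves \eqref{cont}.

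Hence ${}^ey(T^mt)\in E_1$ for large $m$. Write it as a product of generators, and substitute for $T$ a common denominator $s\notin\M$. Each factor now lifts to an element of $E(\fl_{R[t]})$. If $\tilde y$ is the product of these lifts, then $\tilde y(0)^{-1}\tilde y$ is the required curve.

(2) We first check that $\beta/2$ is not a weight for long $\beta\in\Delta$. Suppose that a root $\gamma$ projects to $\beta/2$. As $\Delta^\perp=\varnothing$, no root in the plane of $\beta,\gamma$ is orthogonal to $\beta$. So the roots in this plane form $A_2$. Then $\pair\delta\beta=2\pair\delta\gamma$ is even for all $\delta\in\Delta$. Thus $\beta$ is isolated and loose, a contradiction.

Add to the generators of $E_n$ all $t_\beta^{\zeta,\eta}(T^n\xi)$ with long $\beta\in\Delta$ and $\xi,\zeta,\eta\in B$. For fixed $\beta$, this family contains $x_{\pm\beta}(T^nB)$ and is stable under conjugation by $x_{\pm\beta}(A)$. If $\nu\ne\pm\beta$, choose $\lambda$ with $\lambda(\beta)=0<\lambda(\nu)$. The commutator of $\exp u$ with a new generator lies in $U_\lambda(B)\cap S(\fl_B)$ and is trivial modulo $T^n$. So \eqref{cont} now holds for all $\nu\ne0$. Finish as in (1), using $t_\beta^{\zeta/s,\eta/s}(\xi)=t_\beta^{\zeta,\eta}(\xi/s^2)$.
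\end{proof}

For $\alpha\in\Delta$, the big cell $U_{-\alpha^\vee}(A)P_{\alpha^\vee}(A)$ is defined by the invertibility of one function. This function is the diagonal matrix entry at the weight $\alpha$ in the Weyl module with extreme weight $\alpha$.

\begin{lem}\label{cell}
If $g=up\in S(\fl_A)$, where $u\in U_{-\alpha^\vee}(A)$ and $p\in P_{\alpha^\vee}(A)$, then $u,p\in S(\fl_A)$.
\end{lem}
\begin{proof}
By the Cayley--Hamilton theorem, if an invertible matrix preserves a submodule, then so does its inverse. Let $\pi$ be the projection onto $L_{[\ge i]}$. The operator $\pi g$ on $L_{[\ge i]}$ is invertible and preserves $\fl_A\cap L_{[\ge i]}$. For $x\in\fl_A$ of degree $i$ we have $p^{-1}x=(\pi g)^{-1}x\in\fl_A$. So $p\in S(\fl_A)$.
\end{proof}

\begin{prop}\label{reduction}
Let $\alpha$ be isolated. Consider the elements $l={}^{u_0}(ce_\alpha)$, with $c\in A^*$ and $u_0\in G(\Psi_\alpha,A)\cap U_{-\alpha^\vee}(A)$, for which $\exp(tl)$ descends to $H$. If for every $\M$ all of them satisfy $l_{\alpha/2}\in\sigma_A$, then $\fh_{\alpha/2}=\sigma_{\alpha/2}$.
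\end{prop}
\begin{proof}
Put $\fl=L(\Delta)+\fj$. By Proposition \ref{thick}, $E(\fl)\le H$. Fix $\M$. Call $g\in H$ \emph{good} if over $A$ we have $g=up$ as in Lemma \ref{cell}, and the coefficient $c$ of $e_\alpha$ in ${}^ge_\alpha$ is invertible. We show that $({}^ge_\alpha)_{\alpha/2}\in\sigma_A$ for good $g$.

By Lemmas \ref{cell} and \ref{split}, the coordinates of $u$ lie in $\fh_A$. As $U_{-\alpha^\vee}$ has class at most 2, we can write $u=eu_0$. Here $u_0\in\exp(\fh_{-\alpha/2}\otimes A)\,x_{-\alpha}(A)$, and $e$ is a product of exponentials of thick weight vectors of $\fh_A$. Likewise ${}^px_\alpha(t)=x_\alpha(ct)\prod\exp(tv_\nu)$ with $\nu$ thick and $v_\nu\in\fh_A$. Put $l={}^{u_0}(ce_\alpha)$ and $y=\exp(tl)$. Then
\begin{equation}\label{factor}
{}^gx_\alpha(t)=[e,y]\cdot y\cdot{}^e\Big(\prod{}^{u_0}\exp(tv_\nu)\Big).
\end{equation}

Let $\nu$ be thick and $v\in\fh_\nu\otimes A$. The curves ${}^{u_0}\exp(tv)$ and $[\exp v,y]$ lie in $U_\lambda$ whenever $\lambda(\alpha)=0<\lambda(\nu)$. They act trivially on $(\fh/\fj)\otimes A[t]$, so they stabilise $\fl_{A[t]}$. By Lemma \ref{split} they have the form required in Lemma \ref{denominators}(1). The commutator $[e,y]$ is a product of conjugates of curves $[\exp v,y]$ by initial segments of $e$. Hence the first and the third factors in \eqref{factor} descend to $H$, and so does $y$. By assumption $l_{\alpha/2}\in\sigma_A$. Since ${}^ge_\alpha\equiv l$ modulo $\fj_A$, our assertion follows.

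Now let $g(t)$ be a root curve with tangent $v$. Each of the two conditions for being good says that a polynomial in $t$ of degree at most 2 with constant term 1 is invertible. For long $\alpha$ the conditions coincide and $|R/\M|\ge5$. For short $\alpha$ we have $|R/\M|\ge11$. So $g(t)$ is good for three values of $t$ with distinct residues. Since ${}^{g(t)}e_\alpha$ is quadratic in $t$, we get $[v_{-\alpha/2},e_\alpha]\in\sigma_A$. This holds for all $\M$, and \eqref{sl2} finishes the proof.
\end{proof}

\section{The subsystem $A_1+\tilde A_1$ of $G_2$}\label{G2}

\begin{prop}\label{propG2}
For $(\Phi,\Delta)=(G_2,A_1+\tilde A_1)$ every overgroup $H$ is pseudostandard.
\end{prop}
\begin{proof}
Let $\Delta=\{\pm\alpha,\pm\beta\}$ with $\alpha$ long. The eight roots outside $\Delta$ are linked by adding roots of $\Delta$, and the structure constants are invertible. Hence $\fh=L(\Delta)+IL$ for an ideal $I$. By the commutator formula and Lemma \ref{split}, $J=\{\xi\colon x_\gamma(\xi)\in H\}$ is an ideal independent of $\gamma\notin\Delta$. We must show that $I\sub J$.

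\emph{Step 1: $I\sub\sqrt J$.} Put $k=\ph_\beta\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)\in E(\Delta,R)$. Over an algebraically closed field it is conjugate to $h_\beta(\eps)$, where $\eps$ is a primitive cube root of unity. The element $h_\beta(\eps)$ centralises $A_2$. For $g\in H$ and $l={}^{g^{-1}kg}e_\alpha$, Lemma \ref{small} gives $f(l,e_\alpha)=0$. So ${}^{\exp l}e_\alpha=e_\alpha+[l,e_\alpha]$ lies in $L_{[\ge1]}$ for $\lambda=\alpha^\vee$. By Lemma \ref{tangent}(2), $[l,e_\alpha]\in Re_\alpha+JL$.

Suppose that a prime ideal contains $J$ but not $I$. Pass to the algebraic closure $\Omega$ of its residue field. There $[l,e_\alpha]=0$, because $\ad l$ is nilpotent. Thus $[{}^kx,x]=0$ for all $x={}^ge_\alpha$, $g\in H$. The $\Omega$-span of the tensors $x\otimes x$ is $H$-invariant. Root curves act on $L\otimes L$ with degree at most 6. So this span is invariant under the image of $\fh$, which spans $L\otimes\Omega$. As $6!$ is invertible, it is then invariant under all $x_\gamma(\Omega)$. Therefore $[{}^{h_\beta(\eps)}x,x]=0$ for every long root element $x$ over $\Omega$.

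This is false. Let $\gamma,\delta$ be the long and the short simple roots, and put $x={}^{x_\delta(1)}e_\gamma$. The bracket equals $\pm(\eps-\eps^2)[e_{\gamma+\delta},e_{\gamma+2\delta}]\ne0$.

\emph{Step 2: $I=J$.} Put $\iota=h_\alpha(-1)$. Its eigenspaces in $L$ are $L(\Delta)$ and the orthogonal complement of $L(\Delta)$. The adjoint action is faithful, so $H$ commutes with $\iota$ modulo $I$. It suffices to show that $H$ commutes with $\iota$ modulo $J$. Let $K$ be the image of $H$ in $G(R/J^2)$. Let $Z\le K$ consist of the elements commuting with $\iota$ modulo $J$. We need two facts.

(a) \emph{If $g\in K$ and $c=[g,\iota]\in Z$, then $g\in Z$.} Indeed, $c^2=[c,\iota]\equiv1$ modulo $J$, and $c\equiv1$ modulo $I$. By Step 1 the operator $c+1$ on $L/JL$ is invertible. So $c\equiv1$ modulo $J$.

(b) \emph{If $\gamma\notin\Delta$ and $x_\gamma(\xi)\in K$, then $x_\gamma(\xi)\in Z$.} We use the standard inclusions for the principal and the elementary congruence subgroups \cite{Tits,Vas}:
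\[
[E(\Phi,R),G(\Phi,R,J^2)]\le E(\Phi,R,J^2)\le\langle x_\delta(J)\colon\delta\in\Phi\rangle .
\]
The last group lies in $H$. Lift $\xi$ to $R$, so that $x_\gamma(\xi)n\in H$ with $n\in G(\Phi,R,J^2)$. Then $[\iota,x_\gamma(\xi)n]=x_\gamma(-2\xi)\cdot{}^{x_\gamma(\xi)}[\iota,n]$. So $x_\gamma(-2\xi)\in H$ and $\xi\in J$.

Suppose that $g\in K\setminus Z$. By (a) and Step 1, $[g,\iota]$ lies outside $Z$ and in the principal congruence subgroup of a nilpotent ideal $I_0$ of $R/J^2$. Filter this subgroup by the powers of $I_0$, and refine the filtration by weights. We get a finite central series. Each of its factors is represented by elements of the torus or of a single root subgroup.

Take $c\in K\setminus Z$ as deep in this series as possible, and let $\mu$ be the weight of its factor. If $\mu\in\Delta\cup\{0\}$, then $[c,\iota]$ is deeper, contrary to (a). Otherwise apply the elimination from the proof of Lemma \ref{split} to this series. Later factors of weight $\mu$ are absorbed into the first factor, and those of any other weight are removed. This gives $x_\mu(\xi)\in K$ such that $x_\mu(\xi)^{-1}c$ is deeper than $c$. By (b), $c\in Z$, a contradiction.
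\end{proof}

\section{The proof of Theorem \ref{positive}}

\begin{lem}\label{typeC}
Assume $(*)$. Let $\alpha$ be isolated and $\Psi_\alpha=C_m$, $m\ge2$. Then $\fh_{\alpha/2}=\sigma_{\alpha/2}$.
\end{lem}
\begin{proof}
We work in $G(\Psi_\alpha,-)=\Sp_{2m}$, with $\alpha=2\eps_1$. Take $l$ as in Proposition \ref{reduction}. After multiplication by an element outside $\M$, it is the image of $cx^2$, where $c\in R$, $x\in R^{2m}$ and $\exp(Rcx^2)\sub H$. Write $x=x'+x''$, where $x'=\xi b_1+\eta b_{-1}$ and $x''\perp b_{\pm1}$.

The conjugate $c(x''-x')^2$ of $cx^2$ by $h_\alpha(-1)$ commutes with $cx^2$. Hence $\exp(Rz)\sub H$ for $z=cx'x''$. The same holds for $z'=-2\,{}^{h_\alpha(2)}z$. Both elements lie in the algebra of class 2 spanned by $b_{\pm1}x''$ and $(x'')^2$, and $z+z'=-3c\xi b_1x''$. By \eqref{sym}, $(cx^2)_{\alpha/2}=2c\xi b_1x''$ lies in $\sigma$. So Proposition \ref{reduction} applies.
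\end{proof}

We can now prove Theorem \ref{positive}. By Proposition \ref{propG2} we may assume $(*)$. The equality $\fh_\mu=\sigma_\mu$ holds for thick weights by Proposition \ref{thick}. It holds for the other nonzero weights by Lemmas \ref{comb}(1) and \ref{typeC}. Lemma \ref{upper} completes the proof.

\section{The proof of Theorem \ref{negative}}

Let $\alpha$ be loose, and let $\gamma$ be as in the definition, with $(\alpha,\gamma)>0$. Put $\Delta'=\Delta\setminus\{\pm\alpha\}$. For $\delta\in\Delta'$, the vectors $\alpha\pm\delta$ are not roots, since $\Delta$ is closed. Nor is $\gamma\pm\delta$ a root: otherwise $\gamma$, and hence $\alpha$, would be short, and $\langle\alpha,(\gamma\pm\delta)^\vee\rangle$ would equal $1/2$. So the complex algebraic group $F$ generated by the root subgroups of $\pm\alpha,\pm\gamma$ commutes with the root subgroups of $\Delta'$. Either $F$ has type $A_2$, or it has type $B_2$ or $G_2$ with $\alpha$ short.

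Let $V$ be the irreducible $F$-module with extreme weight $\alpha$, and let $v$ be a vector of this weight. The module has dimension 8, 5 or 7 and carries an invariant scalar product. On $V$ we have $e_\alpha^3=0$, and $e_\alpha^2$ is a nonzero multiple of the operator $x\mapsto(v,x)v$. Let $C$ be the image of $\ph_\alpha(\SL(2,\C))$ in $\GL(V)$.

\begin{lem}\label{generic}
There is $a\in F(\C[\tau])$ such that $f({}^ae_\alpha,e_{-\gamma})\ne0$, $(kv,av)\ne0$ for all $k\in C$, and $(kav,av)\ne0$ for all $k\in C\setminus\{1\}$.
\end{lem}
\begin{proof}
First we show that these expressions are nonzero as functions of $a\in F$. For the first two this follows from irreducibility. Suppose that $(ku,u)=0$ for all $u\in Fv$. In type $A_2$ we have $u=x\otimes\psi$ with $\psi(x)=0$, and $(ku,u)=\psi(kx)\psi(k^{-1}x)$. So $k$ preserves every line in $\C^3$, and $k=1$. In the other types, $Fv$ consists of all nonzero isotropic vectors, so $k+k^{-1}$ is scalar. As $k$ has the eigenvalue 1, we get $(k-1)^2=0$. Since $e_\alpha^2\ne0$, again $k=1$.

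Pull the functions back along a dominant map $\C^n\to F$ given by a product of root subgroups. Their degrees are less than some $m$ independent of $k$. None of them vanishes identically on the curve $(\tau,\tau^m,\tau^{m^2},\dots)$.
\end{proof}

We now prove Theorem \ref{negative}. Let $R=\C[\xi,\eta]$ and $R_+=(\xi,\eta)$. For large $d$, the element $l=\eta^d\cdot{}^{a(\xi/\eta)}e_\alpha$ belongs to $L$ and is homogeneous of degree $d>0$. Put $g=\exp l$ and $H=\langle E(\Delta,R),g\rangle$.

The image of $\langle x_{\pm\alpha}(R),g\rangle$ in $\GL(V\otimes R)$ is $\Gamma\rtimes C$, where $\Gamma$ is the kernel of evaluation at $\xi=\eta=0$. The group $\Gamma$ is generated by the subgroups ${}^kx_\alpha(R_+)$, one for each line $\C kv$, and the subgroups ${}^k\langle g\rangle$, one for each $k\in C$. Attach to these subgroups the vectors $u=kv$ and $u=ka(\xi/\eta)v$ respectively.

The highest homogeneous term of a nontrivial element of such a subgroup has positive degree. It is a nonzero multiple, over $\C(\xi,\eta)$, of the operator $x\mapsto(u,x)u$. Vectors attached to different subgroups are not orthogonal. For two subgroups of the first kind, this is because they span distinct isotropic lines of a nondegenerate 3-dimensional space. In the other cases it is Lemma \ref{generic}. So for a nonempty reduced word the product of the highest terms is nonzero. Thus $\Gamma$ is the free product of these subgroups.

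Suppose that $E(\fl)\le H\le S(\fl)$. As $\fl$ is invariant under the powers of $g$, it contains $[l,h_\alpha]$. So it contains $l_\mu$, where $\mu$ is the projection of $\gamma$. Hence $\exp l_\mu\in H\cap F(R)$. We have $H=E(\Delta',R)\langle x_{\pm\alpha}(R),g\rangle$, and the centre of $F$ acts trivially on $V$. So the image of $\exp l_\mu$ lies in $\Gamma$.

This image and $x_\alpha(R_+)$ generate a nilpotent group, because both come from $U_{\alpha^\vee}$. A nontrivial free factor is its own normaliser, so this nilpotent group equals $x_\alpha(R_+)$. That is impossible, since the coefficient of $e_\gamma$ in $l_\mu$ is nonzero.

\section{The proof of Theorem \ref{extended}}

Let $\alpha=\eps_1-\eps_2\in A_2$, and let $t_{ij}(\xi)$ be the elementary matrices. For ideals $I,J$ of $R$, let $\mathcal M(I,J)$ be the ring of $3\times3$ matrices with entries $(1,3),(2,3)$ in $I$ and entries $(3,1),(3,2)$ in $J$. Let $\hat E(I,J)$ be generated by $\hat E(\{\pm\alpha\},R)$ and the elementary matrices in $\mathcal M(I,J)$. Theorem 3 of \cite{Gin}, for $A_1\le A_2$, shows that
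\begin{equation}\label{Gv}
\SL(3,R)\cap\mathcal M(I,J)\quad\text{normalises}\quad\hat E(I,J).
\end{equation}

\begin{lem}\label{typeA}
Let $\hat E(\{\pm\alpha\},R)\le K\le\SL(3,R)$. Let $l=u\psi$, where $u$ is a column, $\psi$ is a row, $\psi u=0$, and $1+Rl\sub K$. Put $l_+=u_1\psi_3e_{13}+u_3\psi_2e_{32}$. Then $\exp(u_1\psi_2Rl_+)\sub K$.
\end{lem}
\begin{proof}
Commutators with $t_{12}(R)$ and $t_{21}(R)$ show that $I=\{\xi\colon t_{13}(\xi)\in K\}$ and $J=\{\xi\colon t_{32}(\xi)\in K\}$ are ideals, and that $\hat E(I,J)\le K$.

Put $c=u_3\psi_3$, $u'=(u_1,u_2,0)^T$ and $\chi=(-u_2,u_1,0)$. Then $1+Ru'\chi\sub\hat E(\{\pm\alpha\},R)$. Since $\chi u=0$ and $\psi u'=-c$,
\[
{}^{1+l}(1+u'\chi)=1+(u'-cu)\chi=\big(1+(1-c)u'\chi\big)\,t_{31}(cu_3u_2)\,t_{32}(-cu_3u_1).
\]
So the product of the last two factors lies in $K$. Its commutator with $t_{21}(1)$ shows that $u_1cu_3\in J$. The transposed argument gives $\psi_2c\psi_3\in I$.

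Put $l_-=u_2\psi_3e_{23}+u_3\psi_1e_{31}$ and $\iota=\diag(-1,-1,1)$. For $s\in R$, the group $K$ contains
\[
q(s)=(1+sl)(1-s\,{}^\iota l)=1+2s(l_++l_-)-2s^2u_3\psi_3\,l\iota
\]
and $h=q(s)\cdot{}^{h_\alpha(2)}q(-2s)$. Write $h=xn$ with $x=\exp(-6sl_+)$.

Use the last expression for $q$ to regard the entries of $n$ as polynomials in $s,u_i,\psi_i$. Give $\psi_3$ degree 1, $u_3$ degree $-1$, and the other variables degree 0. Then $n_{13},n_{23}$ are homogeneous of degree 1, and $n_{31},n_{32}$ of degree $-1$. They vanish at $s=0$. Their terms linear in $u_3,\psi_3$ cancel, since
\[
6sl_++2s(l_++l_-)-4s(2l_++\tfrac12l_-)=0 .
\]
So they are divisible by $sc\psi_3$ and by $scu_3$ respectively. For $s\in u_1\psi_2R$ we obtain $n\in\mathcal M(I,J)$. By \eqref{Gv}, ${}^x\iota={}^h({}^{n^{-1}}\iota)\in K$. Therefore $\exp(-12sl_+)=x^2={}^x\iota\cdot\iota\in K$.
\end{proof}

We now prove Theorem \ref{extended}. By Lemma \ref{upper} we must show that $\fh_\mu=\sigma_\mu$ for $\mu\ne0$. Propositions \ref{thick} and \ref{propG2} and Lemmas \ref{comb} and \ref{typeC} leave only the case $\mu=\alpha/2$ with $\Psi_\alpha=A_2$.

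Take $l$ as in Proposition \ref{reduction}. After multiplication by an element outside $\M$, it is the image of a matrix $u\psi$ over $R$ with $\psi u=0$, $u_1\psi_2\notin\M$ and $\exp(Ru\psi)\sub H$. Apply Lemma \ref{typeA} to the preimage of $H$ in $G(\Psi_\alpha,R)=\SL(3,R)$. Since $(u\psi)_{\alpha/2}=l_+$, we get $l_{\alpha/2}\in\sigma_A$. Proposition \ref{reduction} completes the proof.

\section{The proof of Theorem \ref{normal}}

For each weight $\mu\ne0$ there is a long $\beta\in\Delta$ with $m=\pair\mu\beta\in\{1,2\}$. For $v\in\fl_\mu$ we have $[h_\beta(2),\exp v]=\exp((2^m-1)v)$. Hence $\hat E(\fl)$ is normally generated by the $t_\alpha^{\zeta,\eta}(\xi)$ with long $\alpha\in\Delta$.

Also, $\fl$ is spanned by the $E(\fl)$-conjugates of the $e_\beta$ with long $\beta\in\Delta$. Indeed, $\fl$ is generated by the $\fl_\mu$, $\mu\ne0$, so by interpolation this span is an ideal. It contains these $h_\beta$, and therefore all $\fl_\mu$, $\mu\ne0$.

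\begin{lem}\label{conjugate}
Let $A=R_\M$, let $g\in S(\fl_A)$, and let $\alpha\in\Delta$ be long. There are $e\in E(\fl_A)$, a long root $\beta\in\Delta$ and $c\in A^*$ such that ${}^{eg}t_\alpha^{\zeta,\eta}(\xi)=t_\beta^{c\zeta,\eta}(\xi/c)$ identically in $\xi,\zeta,\eta$.
\end{lem}
\begin{proof}
We have $f({}^ge_\alpha,{}^ge_{-\alpha})=1$ and ${}^ge_{-\alpha}\in\fl_A$. By the remark above, we can multiply $g$ on the left by an element of $E(\fl_A)$ so that $c=f({}^ge_\alpha,e_{-\beta})$ is invertible for some long $\beta\in\Delta$.

The description of the big cell gives ${}^ge_\alpha={}^u(ce_\beta)$, where $u=\exp(y_{[-1]}+y_{[-2]})$ for the grading by $\beta^\vee$. Comparing components of degree 1 gives $[y_{[-1]},e_\beta]\in\fl_A$. So $y_{[-1]}\in\fl_A$ and $u\in E(\fl_A)$. Thus we may assume that ${}^ge_\alpha=ce_\beta$.

Now $f({}^ge_{-\alpha},e_\beta)=c^{-1}$. Repeat the argument with the group $U_{\beta^\vee}$, which fixes $e_\beta$. We may then assume that ${}^ge_{-\alpha}=c^{-1}e_{-\beta}$ as well. So $g$ is a Weyl group representative taking $\alpha$ to $\beta$, multiplied on the left by an element of $P_{\beta^\vee}\cap P_{-\beta^\vee}$. It takes $x_{\pm\alpha}(\xi)$ to $x_{\pm\beta}(c^{\pm1}\xi)$. A homomorphism of the group scheme $\SL_2$ is determined by its values on the root subgroups, and the formula follows.
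\end{proof}

We now prove Theorem \ref{normal}. Let $g\in S(\fl)$, and put $y(t)={}^gt_\alpha^{\zeta,\eta}(t\xi)$ with long $\alpha\in\Delta$ and $\xi,\zeta,\eta\in R$. The set $\{r\in R\colon y(rR)\sub\hat E(\fl)\}$ is an ideal. By Lemmas \ref{conjugate} and \ref{denominators}(2), it lies in no maximal ideal. Hence $y(1)\in\hat E(\fl)$. As $\hat E(\fl)\le S(\fl)$, this shows that $S(\fl)$ normalises $\hat E(\fl)$.

Conversely, let $H$ be the normaliser of $\hat E(\fl)$. By Theorem \ref{extended}, $\hat E(\fh)\le H\le S(\fh)$, and clearly $\fl\le\fh$. The group $\hat E(\fh)$ is normally generated by $\hat E(\Delta,R)$, so it lies in $\hat E(\fl)$. By \eqref{back}, $\fh=\fl$. Therefore $H=S(\fl)$.

\end{document}
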